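\documentclass[envcountsect]{llncs}
\usepackage{enumerate}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\Po}{\mathcal{P}(\omega)}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\up}{{\uparrow}}
\newcommand{\res}{{\upharpoonright}}

\title{Effective quasi-Polish spaces up to homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Effective quasi-Polish spaces are known to be the computably overt $\Pi^0_2$-subsets of $\Po$. We show that up to homeomorphism much less is needed: a quasi-Polish space has an effective copy if and only if it is homeomorphic to a $\Delta^1_1$-subset of $\Po$ whose hyperarithmetical points are dense. In particular, every hyperarithmetically presented quasi-Polish space has a computable presentation, and the metrizable spaces with such a presentation are exactly the hyperarithmetical Polish spaces. We also separate effective quasi-Polish spaces from effective complete quasi-metric spaces up to homeomorphism, with optimal bounds.
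\end{abstract}

\section{Introduction}

Quasi-Polish spaces \cite{br} provide a common setting for the descriptive set theory of Polish spaces and of $\omega$-continuous domains. Their effective version was identified by Hoyrup, Rojas, Selivanov and Stull \cite{hrss} and independently by de Brecht, Pauly and Schr\"oder \cite{bps}. The main theorem of \cite{hrss} says that a non-empty space is a computable effectively open image of the Baire space exactly when its canonical image in $\Po$ is a computably overt $\Pi^0_2$-set. The same paper gives such a space with no computably equivalent right-c.e.\ quasi-metric. That example is homeomorphic to the unit interval with the Scott topology, which has a computable complete quasi-metric. These results thus concern a given presentation, and do not tell which topological spaces have one.

Presentability up to homeomorphism has since been studied extensively. For complete metrics it is very sensitive to oracles: there is a $\Delta^0_2$ Polish space with no computable Polish copy \cite{htmn,hks}, and the usual notions of presentation are all distinct \cite{mn,kmn}. At the other extreme, one may only ask for an effective basis of non-empty sets. Every $\Delta^0_2$ Polish space has such a presentation \cite{bmn}, and Hoyrup, Melnikov and Ng \cite{hmn} proved that every countably based $T_0$-space has one. Such a presentation has no completeness requirement and does not determine the space. A quasi-Polish presentation does determine it. Numberings, index sets and some degree spectra of quasi-Polish presentations were studied by de Brecht, Kihara and Selivanov \cite{bks}.

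In this paper we show that a quasi-Polish space that is effective relative to a hyperarithmetical oracle is homeomorphic to one that is effective without oracle. As a consequence, if hyperarithmetical homeomorphisms are allowed, then for quasi-Polish spaces the condition ``computably overt and $\Pi^0_2$'' of \cite{hrss} can be replaced by ``$\Delta^1_1$ with a dense set of hyperarithmetical points'' (Theorem \ref{thm_char}). This cannot be pushed further. The density condition cannot be dropped, $\Delta^1_1$ cannot be replaced by $\Sigma^1_1$ or $\Pi^1_1$, and the oracles that can always be removed are exactly the hyperarithmetical ones.

We then measure the gap between effective quasi-Polish spaces and effective quasi-metric spaces, up to arbitrary homeomorphism. The metrizable effective quasi-Polish spaces are exactly the hyperarithmetical Polish spaces (Theorem \ref{thm_metr}), and no single hyperarithmetical oracle provides quasi-metrics for all the compact ones (Theorem \ref{thm_compact}). In general Kleene's $\KO$ computes a complete quasi-metric, and for a certain Hausdorff space its hyperdegree is necessary (Theorems \ref{thm_O} and \ref{thm_haus}).

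The proof of the main theorem combines two ideas. The first one, in the spirit of \cite{hmn}, is that a suitable dense part of the space can be matched with a fixed computable model. The second one is to add redundant basic open sets so that every point outside this dense part enumerates the oracle. A $\Pi^0_2$-condition can then verify the oracle and use it, while the dense part supplies the computable points.

Section \ref{sec_prel} collects the results that we use. Section \ref{sec_pi2} contains the main construction, from which the characterization is derived in Section \ref{sec_qp}. Upper bounds for metrics and quasi-metrics are proved in Section \ref{sec_qm}, and the lower bounds in Section \ref{sec_sep}.

\section{Preliminaries}\label{sec_prel}

We follow the terminology of \cite{hrss}. An \defin{effective topological space} is a $T_0$-space $X$ with a numbered basis $(B_i)_{i\in\N}$ such that $B_i\cap B_j$ is a c.e.\ union of basic sets, uniformly in $i,j$. The c.e.\ unions of basic sets are the effective open sets. A map is computable if the preimages of basic sets are uniformly effective open sets. A set is \defin{computably overt} if one can enumerate the basic sets that intersect it. A set is $\Pi^0_2$ if its complement is $\bigcup_n U_n\setminus V_n$ for uniformly effective open sets $U_n,V_n$.

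The space $\Po$ has the basis of sets $\up E=\{x:E\subseteq x\}$, with $E$ finite. Each of its subspaces $X$ is an effective topological space with basis $B_E=X\cap\up E$. Conversely, we identify an effective topological space with its image under the canonical embedding $x\mapsto\{i:x\in B_i\}$. Its standard representation $\rho_X$ is the restriction to $\rho^{-1}(X)$ of the map $\rho:\Baire\to\Po$ given by $\rho(p)=\{n:\exists i\ p(i)=n+1\}$, where $\Baire=\N^\N$. By decomposing the $U_n$ into basic sets, any $\Pi^0_2$-subset of $\Po$ can be written as
\begin{equation}\label{eq_nf}
X=\{x:\forall k\ (F_k\subseteq x\Rightarrow x\in R_k)\},
\end{equation}
where $(F_k)$ is a computable sequence of finite sets and the $R_k\subseteq\Po$ are uniformly effective open sets.

\begin{definition}[\cite{hrss}]
An effective topological space is an \defin{effective quasi-Polish space} if it is empty or is a computable effectively open image of $\Baire$.
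\end{definition}

These spaces are called computable quasi-Polish in \cite{bps}. Some later papers, such as \cite{bks}, use the word ``effective'' for the weaker notion without overtness. A non-empty effective quasi-Polish space contains a dense computable sequence, because $\Baire$ does.

\begin{theorem}[{\cite[Section 4]{hrss}}]\label{thm_known}
An effective topological space $X$ is effective quasi-Polish iff it is a computably overt $\Pi^0_2$-subset of $\Po$, iff $\dom(\rho_X)$ is a computably overt $\Pi^0_2$-subset of $\Baire$. A subspace of an effective quasi-Polish space is effective quasi-Polish iff it is a computably overt $\Pi^0_2$-subset of it.
\end{theorem}

All these notions and results relativize to an oracle $H$. We then write $\Pi^0_2(H)$, $H$-effective, and so on. A subspace of $\Po$ is quasi-Polish iff it is $\Pi^0_2(H)$ for some $H$ \cite{br}.

The classes $\Sigma^1_1$, $\Pi^1_1$, $\Delta^1_1$ on $\Po$ are those of the Cantor space, via characteristic functions. We write $A\leq_h B$ if $A$ is hyperarithmetical in $B$, i.e.\ $A\in\Delta^1_1(B)$. Kleene's $\KO$ is $\Pi^1_1$-complete. We use the following classical facts and their relativizations. The first three can be found in \cite{sacks,mos}, and the last one is a case of Louveau's theorem \cite{lou}.
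\begin{enumerate}[(H1)]
\item Every hyperarithmetical set is computable from a hyperarithmetical set $Z$ such that $\{Z\}$ is $\Pi^0_2$ in the Cantor space.
\item The class $\Pi^1_1$ is closed under existential quantification over the hyperarithmetical elements of $\Baire$.
\item If $P$ is $\Pi^1_1$, $D$ is $\Delta^1_1$ and $\forall z\in D\,\exists n\in\N\ P(z,n)$, then some $\Delta^1_1$ function $g:D\to\N$ satisfies $P(z,g(z))$ on $D$. Disjoint $\Sigma^1_1$-sets are separated by a $\Delta^1_1$-set.
\item A $\Delta^1_1$-subset of $\Baire$ that is $G_\delta$ is $\Pi^0_2(H)$ for some hyperarithmetical $H$.
\end{enumerate}

\section{Results on $\Pi^0_2$-sets}\label{sec_pi2}

The goal of this section is to remove a hyperarithmetical oracle from the description of an overt $\Pi^0_2$-set. We begin with a back-and-forth argument. Finite sets count as eventually periodic.

\begin{lemma}\label{lem_perm}
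For any sequence $(P_a)_{a\in\N}$ of subsets of $\N$ there is a permutation $\pi$ of $\N$, arithmetical in the sequence, such that every $\pi^{-1}(P_a)$ is eventually periodic.
\end{lemma}
\begin{proof}
We maintain a finite list of pairs $(D,D')$ of non-empty sets with $|D|=|D'|$. The sets $D$ are eventually periodic and partition $\N$, and the sets $D'$ also partition $\N$. We start with $(\N,\N)$.

When one member of a pair is cut into two non-empty parts, the other member can be cut into parts of the same cardinalities. If a part has finite size $m$, match it with the first $m$ elements of the other member. If both parts are infinite, match one of them with every second element of the other member. Both operations preserve eventual periodicity.

At stage $a$, refine the list in this way by first cutting each $D'$ along $P_a$, then making $\{a\}$ a block of the first partition, and then making $\{a\}$ a block of the second one. Put $\pi(a)=b$ if $(\{a\},\{b\})$ ever appears. Then $\pi$ is a permutation and $\pi(D)=D'$ for every pair that appears. Hence $\pi^{-1}(P_a)$ is a finite union of eventually periodic sets. The double jump of the sequence can carry out the construction.
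\qed
\end{proof}

A \defin{standard tree} is a tree $T\subseteq\N^*$, other than $\{\varepsilon\}$, that consists of:
\begin{itemize}
\item the empty string $\varepsilon$,
\item the strings $(i+1)1^m$ with $m\in\N$ and $i<\kappa$, for some fixed $\kappa\leq\omega$,
\item either all or none of the strings $0w$ with $w\in\{0,1\}^*$.
\end{itemize}
Every standard tree is computable. Let $T_m$ be its set of nodes of length $m$. For $m\geq1$, a set $C\subseteq T_m$ is \defin{tame} if $\{i:(i+1)1^{m-1}\in C\}$ is eventually periodic. Only finitely many nodes of $T_m$ start with $0$, so the tame sets have a uniformly computable enumeration. A node is \defin{marked}, with rank $a\in\N$, if it has length $2a+3$ and ends with $1$.

\begin{lemma}\label{lem_tree}
Let $X\subseteq\Po$ be a non-empty $H$-computably overt $\Pi^0_2(H)$-set, and let $U_a=B_{\{a\}}$. There are a standard tree $T$ and non-empty open subsets $(V_\tau)_{\tau\in T}$ of $X$, uniformly effective relative to $H^{(\omega)}$, such that:
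\begin{enumerate}[(i)]
\item $V_\varepsilon=X$, and for each $\tau\in T$ the sets $V_{\tau i}$ with $\tau i\in T$ are pairwise disjoint and their union is a dense subset of $V_\tau$,
\item For each $a$ there is a tame set $C_a\subseteq T_{2a+2}$ such that $V_\tau\subseteq U_a$ for $\tau\in C_a$, and $V_\tau\cap U_a=\emptyset$ for $\tau\in T_{2a+2}\setminus C_a$,
\item If a path $p$ of $T$ has infinitely many marked prefixes, then $\bigcap_nV_{p\res n}\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $X$ as in \eqref{eq_nf}, relative to $H$. Closures are taken in $X$. Say that a finite set $E$ is \emph{$a$-small} if $B_E\neq\emptyset$ and, for each $k\leq a$, either $B_{E\cup F_k}=\emptyset$ or $\up E\subseteq R_k$.

Every $E$ with $B_E\neq\emptyset$ has an $a$-small superset. Indeed, treat $k=0,\ldots,a$ in turn. If $B_{E\cup F_k}$ contains a point $x$, then $x\in R_k$, so we can enlarge $E$ within $x$ to get $\up E\subseteq R_k$. Both alternatives persist when $E$ grows.

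\emph{The first level.} A non-empty open set is \emph{irreducible} if any two of its non-empty open subsets intersect. Going through the basic sets in order, select a maximal family $(A_i)_{i<\kappa}$ of pairwise disjoint irreducible basic sets. If $\kappa=\omega$, reorder it using Lemma \ref{lem_perm} so that
\begin{equation}\label{eq_per}
\{i<\kappa:A_i\cap U_a\neq\emptyset\}\text{ is eventually periodic for every }a.
\end{equation}
If $\kappa$ is finite this holds already. Put $V_{(i+1)}=A_i$. Let $X_0=X\setminus\cl(\bigcup_iA_i)$. If $X_0\neq\emptyset$, include the strings $0w$ in $T$ and put $V_{(0)}=X_0$. Otherwise omit them.

By maximality, $X_0$ has no irreducible open subset. So every non-empty open $V\subseteq X_0$ contains two disjoint non-empty open sets. Hence, for any $a$, there is an $a$-small $E$ with $B_E\subseteq V$ and $V\setminus\cl(B_E)\neq\emptyset$. We call the pair $(V\setminus\cl(B_E),B_E)$ an \emph{$a$-splitting} of $V$. Its members are disjoint and their union is dense in $V$.

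\emph{Nodes $\tau$ starting with $0$.} If $|\tau|=2a+1$, consider $V_\tau\cap U_a$ and $V_\tau\setminus\cl(U_a)$, whose union is dense in $V_\tau$. If both are non-empty, they are $V_{\tau0}$ and $V_{\tau1}$. Otherwise let $(V_{\tau0},V_{\tau1})$ be an $a$-splitting of the non-empty one. If $|\tau|=2a+2$, let $(V_{\tau0},V_{\tau1})$ be an $a$-splitting of $V_\tau$.

\emph{Nodes $\tau$ starting with $i+1$.} If $|\tau|=2a+1$, let $V_{\tau1}$ be $V_\tau\cap U_a$ if this set is non-empty, and $V_\tau$ otherwise. If $|\tau|=2a+2$, let $V_{\tau1}=B_E\subseteq V_\tau$ for some $a$-small $E$. As $A_i$ is irreducible, $V_{\tau1}$ is dense in $V_\tau$ in both cases. For the same reason, in the first case $V_{\tau1}\subseteq U_a$ iff $A_i$ intersects $U_a$.

This gives (i), and (ii) follows from \eqref{eq_per}.

\emph{Proof of (iii).} Let $x=\{a:p\res(2a+2)\in C_a\}$. The sets $V_{p\res n}$ are non-empty and decreasing, so by (ii) every finite set $F$ satisfies
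\begin{equation}\label{eq_lim}
F\subseteq x\iff V_{p\res n}\subseteq B_F\text{ for all large }n.
\end{equation}
For a marked prefix $\tau$ of $p$ of rank $a$, we have $V_\tau=B_E$ with $E$ an $a$-small set, and $E\subseteq x$ by \eqref{eq_lim}. Assume $F_k\subseteq x$ and take such a prefix with $a\geq k$. By \eqref{eq_lim}, $B_{E\cup F_k}$ is non-empty, so $x\in\up E\subseteq R_k$. Therefore $x\in X$. It follows that $x\in V_\tau$ for every marked prefix $\tau$ of $p$, hence for every prefix.

\emph{Complexity.} Code an open set $V$ by a family $\mathcal E$ of finite sets with $V=\bigcup_{E\in\mathcal E}B_E$. The relation $B_E\neq\emptyset$ is c.e.\ in $H$, and $X\setminus\cl(V)$ is coded by $\{F:\forall E\in\mathcal E\ B_{E\cup F}=\emptyset\}$. So intersections, complements of closures, and the tests for emptiness and irreducibility are arithmetical in $H$ and the codes. When we need some $B_E\subseteq V$, we take the least suitable $E$ that contains a member of the code of $V$. Thus the first level is arithmetical in $H$, and each further level is obtained uniformly from $H$ and the previous level with a fixed finite number of jumps. Hence $H^{(\omega)}$ computes all the codes.
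\qed
\end{proof}

A homeomorphism is \defin{hyperarithmetical} if it is computable in both directions relative to some hyperarithmetical oracle.

\begin{proposition}\label{prop_main}
Let $H$ be hyperarithmetical. Every $H$-computably overt $\Pi^0_2(H)$-subset $X$ of $\Po$ is hyperarithmetically homeomorphic to a computably overt $\Pi^0_2$-subset of $\Po$.
\end{proposition}
\begin{proof}
We may assume $X\neq\emptyset$. Take $T$, $V_\tau$ and $C_a$ from Lemma \ref{lem_tree}. Let $(C_{a,e})_{e\in\N}$ list the tame subsets of $T_{2a+2}$, so that the relation $\tau\in C_{a,e}$ is computable. Let $e(a)$ be the least $e$ with $C_{a,e}=C_a$. This function is arithmetical in $H^{(\omega)}$. By (H1), fix a hyperarithmetical $\Pi^0_2$-singleton $Z$ that computes both this function and $H^{(\omega)}$. Put $K=\{2k:k\in Z\}\cup\{2k+1:k\notin Z\}$.

Let $D_n$ be the union of the sets $V_\tau$ over the marked nodes $\tau$ of rank at least $n$. Define open subsets of $X$ by
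\[
W_{a,e}=\begin{cases}U_a&\text{if }e=e(a),\\ \bigcup_{\tau\in C_{a,e}}V_\tau&\text{otherwise,}\end{cases}
\qquad
G_{n,k}=\begin{cases}X&\text{if }k\in K,\\ D_n&\text{otherwise.}\end{cases}
\]
Let $J$ be the computable set of symbols $v_\tau$, $w_{a,e}$, $g_{n,k}$, where $\tau\in T$ and $a,e,n,k\in\N$. We identify $\mathcal P(J)$ with $\Po$. Define
\[
\varphi(x)=\{v_\tau:x\in V_\tau\}\cup\{w_{a,e}:x\in W_{a,e}\}\cup\{g_{n,k}:x\in G_{n,k}\},
\]
and let $Y=\varphi(X)$. All these open sets are uniformly $Z$-effective, so $\varphi$ is the restriction of a $Z$-computable map $\Phi:\Po\to\mathcal P(J)$. The map $\psi(y)=\{a:w_{a,e(a)}\in y\}$ is $Z$-computable, and $\psi(\varphi(x))=x$ for $x\in X$. So $\varphi:X\to Y$ is a hyperarithmetical homeomorphism. We show that $Y$ is $\Pi^0_2$ and computably overt, without oracle.

\begin{claim}
The set $M=\{K\}\times Y$ is $\Pi^0_2$ in $\Po\times\mathcal P(J)$.
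\end{claim}
\begin{proof}[of the claim]
We have $y\in Y$ iff $\psi(y)\in X$ and $\Phi(\psi(y))=y$. Equality is $\Pi^0_2$, so $Y$ is $\Pi^0_2(Z)$. Now $(u,y)\in M$ iff three conditions hold: $u$ contains exactly one of $2k,2k+1$ for each $k$; the set coded by $u$ satisfies the $\Pi^0_2$-definition of $\{Z\}$; and $y$ satisfies the definition of $Y$ with that set as oracle. The first condition is $\Pi^0_2$. Given it, every oracle query is answered by positive information about $u$. So the open sets occurring in the other two conditions become uniformly effective open sets of pairs $(u,y)$, and these conditions are $\Pi^0_2$ too.
\end{proof}

For $y\subseteq J$ let $y^{[n]}=\{k:g_{n,k}\in y\}$. Let $\widetilde D_n$ be the set of those $y$ that contain $v_\tau$ for some marked $\tau$ of rank at least $n$. The sets $\widetilde D_n$ are uniformly effective open sets, and $\varphi^{-1}(\widetilde D_n)=D_n$. Consider the following conditions on $y$:
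\begin{enumerate}[(a)]
\item The set $\{\tau:v_\tau\in y\}$ is a chain and is closed under prefixes,
\item For all $a,e$ and $\tau\in T_{2a+2}$ with $v_\tau\in y$, one has $w_{a,e}\in y$ iff $\tau\in C_{a,e}$,
\item For all $n$, if $y\in\widetilde D_n$ then $y^{[n]}=\N$,
\item For all $n$, either $y\in\widetilde D_n$ or $(y^{[n]},y)\in M$.
\end{enumerate}
All four are $\Pi^0_2$. For (d), this follows from the claim and from the fact that the union of an effective open set and a $\Pi^0_2$-set is uniformly $\Pi^0_2$. We check that they define $Y$.

Let $y=\varphi(x)$. Condition (a) follows from Lemma \ref{lem_tree}(i). Condition (b) follows from Lemma \ref{lem_tree}(ii) if $e=e(a)$, and otherwise from the disjointness of the sets $V_\tau$, $\tau\in T_{2a+2}$. Finally $y^{[n]}=\N$ if $x\in D_n$ and $y^{[n]}=K$ if $x\notin D_n$, which gives (c) and (d).

Conversely, let $y$ satisfy (a)--(d). If $y\notin\widetilde D_n$ for some $n$, then $y\in Y$ by (d). Otherwise, by (a), the nodes $\tau$ with $v_\tau\in y$ are the prefixes of a path $p$ with infinitely many marked prefixes. By (b) and (c), $y$ is then equal to
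\[
y_p=\{v_{p\res n}:n\in\N\}\cup\{w_{a,e}:p\res(2a+2)\in C_{a,e}\}\cup\{g_{n,k}:n,k\in\N\}.
\]
For any such path $p$, Lemma \ref{lem_tree}(iii) gives a point $x_p\in\bigcap_nV_{p\res n}$. The set $\varphi(x_p)$ satisfies (a)--(c) and contains every $v_{p\res n}$, so by the same reasoning $\varphi(x_p)=y_p$. Hence $y\in Y$, and $Y$ is $\Pi^0_2$.

It remains to prove overtness. For each non-empty $\tau\in T$, the sequence $\tau1^\omega$ is a path with infinitely many marked prefixes. So the points $y_{\tau1^\omega}$ belong to $Y$, and they are uniformly computable. To see that they are dense, let $B_E\neq\emptyset$ with $E\subseteq\{0,\ldots,a\}$. By Lemma \ref{lem_tree}(i), some $V_\tau$ with $|\tau|=2a+2$ intersects $B_E$. By Lemma \ref{lem_tree}(ii), applied to the prefixes of $\tau$, we get $V_\tau\subseteq B_E$. So $x_{\tau1^\omega}\in B_E$. Thus the points $x_{\tau1^\omega}$ are dense in $X$, and their images are dense in $Y$. A set containing a dense computable sequence is computably overt.
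\qed
\end{proof}

\section{Effective quasi-Polish spaces}\label{sec_qp}

We can now prove the main theorem, whose last two items should be compared with Theorem \ref{thm_known}.

\begin{theorem}\label{thm_char}
For an effective topological space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is hyperarithmetically homeomorphic to an effective quasi-Polish space,
\item $X$ is $H$-effective quasi-Polish for some hyperarithmetical $H$,
\item $X$ is quasi-Polish, and its canonical image is a $\Delta^1_1$-subset of $\Po$ in which the hyperarithmetical points are dense,
\item $\dom(\rho_X)$ is a $G_\delta$ and $\Delta^1_1$-subset of $\Baire$ in which the hyperarithmetical points are dense.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $1\Rightarrow2$ because being $H$-effective quasi-Polish is invariant under $H$-computable homeomorphisms. The implication $2\Rightarrow1$ is Proposition \ref{prop_main} combined with Theorem \ref{thm_known}. For the remaining ones we may assume $X\neq\emptyset$.

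$2\Rightarrow3$. The set $X$ is $\Pi^0_2(H)$, so it is quasi-Polish and $\Delta^1_1$. It contains a dense sequence of points that are c.e.\ in $H$.

$3\Rightarrow4$. The set $X$ is $\Pi^0_2$ relative to some oracle, so $\rho^{-1}(X)$ is $G_\delta$. It is also $\Delta^1_1$. If a string $\sigma$ extends to a name of a point of $X$, then some hyperarithmetical $x\in X$ contains the finite set enumerated by $\sigma$. Such an $x$ has a hyperarithmetical name extending $\sigma$.

$4\Rightarrow2$. The set of strings that have an extension in $\dom(\rho_X)$ is $\Sigma^1_1$. The extension can be taken hyperarithmetical, so this set is also $\Pi^1_1$ by (H2). Together with (H4), this gives a hyperarithmetical $H$ such that $\dom(\rho_X)$ is $H$-computably overt and $\Pi^0_2(H)$. Apply Theorem \ref{thm_known} relative to $H$.
\qed
\end{proof}

Applying the theorem to subspaces of $\Po$, we obtain a description of the homeomorphism types.

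\begin{corollary}\label{cor_types}
A quasi-Polish space is homeomorphic to an effective quasi-Polish space iff it is homeomorphic to an $H$-effective quasi-Polish space for some hyperarithmetical $H$, iff it is homeomorphic to a $\Delta^1_1$-subset of $\Po$ in which the hyperarithmetical points are dense.
\end{corollary}

\section{Effective quasi-metric spaces}\label{sec_qm}

A quasi-metric is a function $d:X\times X\to\R_{\geq0}$ that satisfies the triangle inequality and is such that $d(x,y)=d(y,x)=0$ iff $x=y$. Its topology is generated by the balls $B(x,r)=\{y:d(x,y)<r\}$. The metric $\hat d(x,y)=\max(d(x,y),d(y,x))$ induces a finer topology, in which every function $d(x,\cdot)$ is continuous. A sequence $(x_n)$ is Cauchy if for every $\eta>0$ we have $d(x_n,x_m)<\eta$ whenever $n$ is large and $m\geq n$. The quasi-metric is complete if every Cauchy sequence converges for $\hat d$.

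\begin{definition}
A topological space \defin{admits an $H$-computable quasi-metric} if its topology is induced by a quasi-metric $d$ with a $\hat d$-dense sequence $S=(s_i)_{i\in\N}$ such that the numbers $d(s_i,s_j)$ are uniformly $H$-computable. It \defin{admits an $H$-right-c.e.\ quasi-metric} if these numbers are only required to be uniformly right-c.e.\ in $H$.
\end{definition}

These are the notions of \cite{hrss}, taken up to homeomorphism. The basic balls are those with center in $S$ and positive rational radius. With this basis, a complete $H$-right-c.e.\ quasi-metric space is $H$-effective quasi-Polish \cite[Section 5]{hrss}.

We first bound the oracle needed for a converse. The quasi-metric below is a variant of de Brecht's complete quasi-metric on a $\Pi^0_2$-set \cite{br}.

\begin{theorem}\label{thm_O}
Every non-empty effective quasi-Polish space admits a complete $\KO$-computable quasi-metric.
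\end{theorem}
\begin{proof}
Write $X$ as in \eqref{eq_nf}. Let $R_{k,t}$ be the finite union of basic sets enumerated into $R_k$ by stage $t$. For $x\in R_k$, let $r_k(x)$ be the least $t$ with $x\in R_{k,t}$. For $x,y\in X$, put $x\preceq_ky$ if
\[
(k\in x\Rightarrow k\in y)\quad\text{and}\quad\bigl(F_k\subseteq x\Rightarrow(F_k\subseteq y\text{ and }r_k(y)\leq r_k(x))\bigr).
\]
Each $\preceq_k$ is a preorder, so $d(x,y)=\sup\{2^{-k}:x\not\preceq_ky\}$ is a quasi-metric, with $\sup\emptyset=0$. The set $\{y:x\preceq_ky\}$ is open in $X$, and it is contained in $B_{\{k\}}$ if $k\in x$. So $d$ induces the topology of $X$.

On $X$, the relation $x\preceq_ky$ is decidable from $k$ and the characteristic functions of $x$ and $y$. So $d$ is computable from these functions. In particular, convergence in $X$ for the Cantor topology implies convergence for $\hat d$.

Let $(x_n)$ be a Cauchy sequence. For each $k$ it is eventually $\preceq_k$-increasing, so it has a limit $x$ in the Cantor space. If $F_k\subseteq x$, then for large $n$ the numbers $r_k(x_n)$ are defined and non-increasing. So a tail of the sequence lies in some $R_{k,t}$. This set is closed in the Cantor space, so $x\in R_k$. Hence $x\in X$, and $d$ is complete.

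Finally, $X$ is $\Pi^0_2$ in the Cantor space. The set of cylinders that intersect it is $\Sigma^1_1$, hence computable from $\KO$. A non-empty computably overt $\Pi^0_2$-subset of the Cantor space contains a dense computable sequence, by Theorem \ref{thm_known}. Relativizing, $\KO$ computes the characteristic functions of a sequence that is dense in $X$ for the Cantor topology. We take this sequence as $S$.
\qed
\end{proof}

For metrizable spaces there is an exact answer. It relies on the effective Urysohn lemma of Schr\"oder \cite{sch}, in the following form, which is the implication $\mathrm{SCT}_3\Rightarrow\mathrm{SCTy}$ of \cite[Section 4]{wei}.

\begin{proposition}[\cite{sch,wei}]\label{prop_ury}
Let $X$ be an effective topological space. Assume that there are a c.e.\ set $Q$ with $B_j=\bigcup_{(i,j)\in Q}B_i$ for all $j$, and uniformly effectively closed sets $A_{i,j}$ with $B_i\subseteq A_{i,j}\subseteq B_j$ for $(i,j)\in Q$. Then there are a c.e.\ set $Q'$ with $B_j=\bigcup_{(i,j)\in Q'}B_i$ for all $j$, and uniformly computable functions $f_{i,j}:X\to[0,1]$, $(i,j)\in Q'$, that are $0$ on $B_i$ and $1$ outside $B_j$.
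\end{proposition}

\begin{theorem}\label{thm_metr}
For a non-empty metrizable space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to an effective quasi-Polish space,
\item $X$ admits a complete $H$-computable metric for some hyperarithmetical $H$,
\item $X$ admits a complete $H$-right-c.e.\ quasi-metric for some hyperarithmetical $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $2\Rightarrow3$ is trivial, and $3\Rightarrow1$ follows from Corollary \ref{cor_types}.

For $1\Rightarrow2$, let $X\subseteq\Po$ be a computably overt $\Pi^0_2$-set. A point $x\in X$ is in $\cl(B_E)$ iff $B_{E\cup E'}\neq\emptyset$ for every finite $E'\subseteq x$. This is an arithmetical condition, so
\[
P=\{(E,F):\cl(B_E)\subseteq B_F\}
\]
is $\Pi^1_1$. As $X$ is regular, for each pair $(x,F)$ with $x\in B_F$ there is $E\subseteq x$ with $(E,F)\in P$. By (H3), some $\Delta^1_1$ function $g(x,F)$ selects such an $E$. The pairs $(g(x,F),F)$ form a $\Sigma^1_1$-subset of $P$, so by (H3) they lie in a hyperarithmetical set $Q\subseteq P$. Then $B_F=\bigcup_{(E,F)\in Q}B_E$ for all $F$. The complement of $\cl(B_E)$ is the union of the $B_{E'}$ with $B_{E\cup E'}=\emptyset$. So Proposition \ref{prop_ury} applies relative to $H=Q\oplus\emptyset'$.

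The resulting functions satisfy $B_F=\bigcup_{(E,F)\in Q'}\{x:f_{E,F}(x)<1\}$. Together they therefore form an $H$-computable homeomorphism from $X$ onto a subspace $X'$ of the Hilbert cube. By Theorem \ref{thm_known}, $X'$ is $\Pi^0_2(H)$ in the cube. In the cube, effectively closed sets are effective $G_\delta$-sets and effective open sets are the positivity sets of computable functions, uniformly. So $X'=\{z:\forall n\ h_n(z)>0\}$ for uniformly $H$-computable functions $h_n\geq0$. If $\delta$ is the usual metric of the cube, then
\[
\delta(z,z')+\sum_n2^{-n}\min\left(1,\left|\frac1{h_n(z)}-\frac1{h_n(z')}\right|\right)
\]
is the classical compatible complete metric on $X'$. It is $H$-computable on the image of a dense computable sequence of $X$.
\qed
\end{proof}

\section{Separation}\label{sec_sep}

We now show that the preceding results are optimal. First, the oracle in Theorem \ref{thm_metr} cannot be fixed in advance, even for compact spaces and even if completeness is dropped. We code a set into the clopen components of a compact space, a familiar device for metric presentations (see \cite{htmn,hks,mn}). The point is that a quasi-metric is enough to decode it.

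\begin{theorem}\label{thm_compact}
For every hyperarithmetical $H$ there is a compact metrizable effective quasi-Polish space that admits no $H$-right-c.e.\ quasi-metric.
\end{theorem}
\begin{proof}
Let $A=H^{(\omega)}$. Let $X$ be the compact subset of the Hilbert cube consisting of the origin and the cubes
\[
\{2^{-n}\}\times[0,2^{-n}]^{n+1}\times\{0\}^\N,\qquad n\in A.
\]
It admits a complete $A$-computable metric, so by Theorem \ref{thm_metr} it is homeomorphic to an effective quasi-Polish space. A clopen subset of $X$ is either a finite union of these cubes or contains almost all of them. Hence $n\in A$ iff $X$ has a clopen subset of covering dimension exactly $n+1$.

Assume that $(d,S)$ is an $H$-right-c.e.\ quasi-metric on $X$. We show that $A$ is arithmetical in $H$, which is a contradiction. Call a finite union of basic balls an \emph{elementary} set. Finitely many elementary sets have a common point iff they have one in $S$. Moreover, balls $B(t_1,r_1),\ldots,B(t_k,r_k)$ cover $X$ iff
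\[
\text{there is a rational }\eta>0\text{ such that }\forall s\in S\ \exists i\leq k\ \ d(t_i,s)<r_i-\eta.
\]
The forward direction holds by compactness. The backward one holds because $\min_i(d(t_i,\cdot)-r_i)$ is $\hat d$-continuous and $S$ is $\hat d$-dense. So, for finite families of elementary sets, having a common point and covering $X$ are arithmetical in $H$.

By compactness, the clopen sets are the elementary sets $C$ whose complement is elementary. Such pairs can be recognized arithmetically in $H$, and so can the finite elementary covers of $C$. We claim that $\dim C\leq m$ iff for every elementary cover $U_1,\ldots,U_k$ of $C$ there are elementary sets $V_i,W_i$ such that:
\begin{itemize}
\item the $V_i$ cover $C$, and no $m+2$ of them have a common point,
\item $V_i\cap W_i=\emptyset$ and $U_i\cup W_i=X$ for each $i$.
\end{itemize}
The condition is sufficient, because it implies $V_i\subseteq U_i$ and every open cover of $C$ has a finite elementary refinement. Conversely, if $\dim C\leq m$, there are open sets $U'_i\subseteq U_i\cap C$ that cover $C$, no $m+2$ of which intersect. Shrink them to a closed cover. By compactness and regularity, enlarge its members to elementary sets $V_i$ with $\cl(V_i)\subseteq U'_i$. Then cover $X\setminus U_i$ by an elementary set $W_i$ disjoint from $\cl(V_i)$.

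So the relation $\dim C\leq m$ is arithmetical in $H$, and so is $A$.
\qed
\end{proof}

For the other examples we need connected labels that do not embed into each other. Let $L_n\subseteq\R^3$ be the union of the unit $2$-spheres centered at the vertices of a regular $(n+3)$-gon of side $2$. We place these sets so that they are uniformly computable compact sets containing the origin $0$. Consecutive spheres touch at one point, and the other pairs are disjoint.

\begin{lemma}\label{lem_label}
\begin{enumerate}[(i)]
\item If $L_n$ embeds into $L_m$, then $n=m$.
\item If $X\subseteq\Po$ is Hausdorff and $H$-effective quasi-Polish, then the relation ``$x$ lies in a subspace of $X$ homeomorphic to $L_n$'' is $\Sigma^1_1(H)$ in $(n,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The complement of a finite set in a $2$-sphere is connected and dense. Removing the contact points of $L_m$, we see that a topological $2$-sphere in $L_m$ lies in one of the $m+3$ spheres. By invariance of domain it equals that sphere. An embedding therefore makes the cycle of length $n+3$ a subgraph of the cycle of length $m+3$, so $n=m$.

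(ii) A continuous map $f:L_n\to\Po$ is given by the sequence of open sets $\{u:a\in f(u)\}$, each coded by a set of rational balls. Inclusion between coded open subsets of $L_n$, or of $L_n\times L_n$, is arithmetical. Indeed, by compactness it says that for each ball of the first code, the trace of each concentric closed ball of smaller rational radius is covered by finitely many balls of the second code.

Write $X$ as in \eqref{eq_nf}. Then $f(L_n)\subseteq X$ iff $f^{-1}(\up F_k)\subseteq f^{-1}(R_k)$ for all $k$. As $X$ is Hausdorff, such an $f$ is injective iff the complement of the diagonal is covered by the sets $f^{-1}(\up E)\times f^{-1}(\up F)$ with $B_{E\cup F}=\emptyset$. In that case $f$ is an embedding, since $L_n$ is compact. So being the code of an embedding into $X$ is arithmetical in $H$. It remains to quantify existentially over the code and over a point $u\in L_n$ with $f(u)=x$.
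\qed
\end{proof}

Fix uniformly computable non-empty trees $\Lambda_n\subseteq\N^*$ such that the set $[\Lambda_n]$ of paths is empty iff $n\in\KO$. The next theorem shows that Theorem \ref{thm_O} is optimal in the hyperdegrees, and that in Theorem \ref{thm_metr} the implication $1\Rightarrow3$ fails for Hausdorff spaces. The example imitates the classical deleted sequence topology. Trees are coded into separation properties in a related way in \cite{bks}.

\begin{theorem}\label{thm_haus}
There is a Hausdorff effective quasi-Polish space $X$ such that $\KO\leq_hH$ whenever $X$ admits a complete $H$-right-c.e.\ quasi-metric.
\end{theorem}
\begin{proof}
For a finite or infinite sequence $\sigma$, let $\sigma^+$ be obtained by adding $1$ to each entry. Let $X^0\subseteq\N\times\R^3\times\Baire$ consist of the following points, for all $n,k\in\N$:
\begin{itemize}
\item the \emph{label points} $(n,u,0^\omega)$ with $u\in L_n$,
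\item the \emph{node points} $(n,0,0^k1\sigma^+0^\omega)$ with $\sigma\in\Lambda_n$,
\item the \emph{path points} $(n,0,0^k1p^+)$ with $p\in[\Lambda_n]$.
\end{itemize}
This set is effectively closed. The node and path points with given $n,k$ form an open subset $M_{n,k}$ of $X^0$, in which the node points are isolated and dense. Let $G$ be the set of label and node points. Let $X$ be the space obtained from $X^0$ by declaring $G$ open. It is Hausdorff, as its topology refines a metrizable one.

A point of $X^0$ is outside $G$ iff its last coordinate has a non-zero entry and has no zero after a non-zero entry. So $G$ is a Boolean combination of effective open subsets of $X^0$. Let $\mathbb S=\{\bot,\top\}$ be the Sierpi\'nski space. Then $X$ can be identified with the $\Pi^0_2$-subset
\[
\{(x,b):x\in X^0\text{ and }(b=\top\iff x\in G)\}
\]
of the effective quasi-Polish space $\N\times\R^3\times\Baire\times\mathbb S$. The node points, together with a dense computable sequence of label points, lie in $G$ and are dense in $X^0$. They thus form a dense computable sequence of $X$. By Theorem \ref{thm_known}, $X$ is effective quasi-Polish.

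Say that $X$ is \emph{semiregular at $x$} if every neighborhood of $x$ contains $\inte\cl(V)$ for some open $V\ni x$. Let $o_n=(n,0,0^\omega)$. If $n\in\KO$, the clopen part of $X$ with first coordinate $n$ has no path points and is metrizable, so $X$ is semiregular at $o_n$. Now let $n\notin\KO$. Any open $V\ni o_n$ contains all the node points of $M_{n,k}$ for large $k$. These are still dense in $M_{n,k}$, so $M_{n,k}\subseteq\inte\cl(V)$. As $M_{n,k}$ contains path points, $\inte\cl(V)\not\subseteq G$. So $X$ is not semiregular at $o_n$.

A connected subset of $X$ has constant first and last coordinates. If it has more than one point, it therefore lies in some $\{m\}\times L_m\times\{0^\omega\}$, which carries its usual topology. The only point of this set in the closure of the isolated points of $X$ is $o_m$. By Lemma \ref{lem_label}(i), it follows that $n\in\KO$ iff there is $x\in X$ such that:
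\begin{enumerate}[(a)]
\item $x$ lies in a subspace homeomorphic to $L_n$,
\item $x$ is in the closure of the set of isolated points,
\item $X$ is semiregular at $x$.
\end{enumerate}

Now let $(d,S)$ be a complete $H$-right-c.e.\ quasi-metric on $X$. Identify each point with the set of basic balls containing it, so that $X$ becomes an $H$-effective quasi-Polish subspace of $\Po$. Condition (a) is $\Sigma^1_1(H)$ by Lemma \ref{lem_label}(ii). As $X$ is Hausdorff and $S$ is dense, the isolated points are the $s\in S$ such that $B\cap S=\{s\}$ for some basic ball $B$. So (b) is arithmetical in $H$.

We claim that (c) holds iff for every basic ball $B\ni x$ there is a basic ball $B'\ni x$ with $S\cap\inte\cl(B')\subseteq B$. Necessity is clear. For sufficiency, let $x\in B(s,r)$, choose a rational $q$ with $d(s,x)<q<r$, and take $B'$ for $B=B(s,q)$. The set $\inte\cl(B')$ is $\hat d$-open, so its points in $S$ are $\hat d$-dense in it. Hence $d(s,\cdot)\leq q$ on this set, and it is contained in $B(s,r)$. This proves the claim.

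For $t\in S$, we have $t\in\cl(B')$ iff every basic ball containing $t$ intersects $B'\cap S$. Also $t\in\inte\cl(B')$ iff some basic ball $B''\ni t$ satisfies $B''\cap S\subseteq\cl(B')$. So (c) is arithmetical in $H$ as well.

Therefore $\KO$ is $\Sigma^1_1(H)$. As it is also $\Pi^1_1$, we get $\KO\leq_hH$.
\qed
\end{proof}

We finally turn to the hypotheses of Theorem \ref{thm_char}.

\begin{proposition}\label{prop_sharp}
Let $P_n\subseteq\Baire$ for $n\in\N$. If the subspace $\bigcup_n\{n\}\times L_n\times P_n$ of $\N\times\R^3\times\Baire$ is homeomorphic to an $H$-effective quasi-Polish space, then $\{n:P_n\neq\emptyset\}\leq_hH$.
\end{proposition}
\begin{proof}
We may assume that the space is non-empty. Its connected components are the sets $\{n\}\times L_n\times\{p\}$. By Lemma \ref{lem_label}(i), each point $x$ lies in a copy of $L_n$ for exactly one number $n=n(x)$, and $n(x)$ is locally constant. Let $(x_i)$ be a dense $H$-computable sequence in the effective copy. By Lemma \ref{lem_label}(ii), the total function $i\mapsto n(x_i)$ has a $\Sigma^1_1(H)$ graph, so it is hyperarithmetical in $H$. Its range is $\{n:P_n\neq\emptyset\}$.
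\qed
\end{proof}

For $A\subseteq\N$, let $X_A$ be the space obtained by taking $P_n=\{0^\omega\}$ for $n\in A$ and $P_n=\emptyset$ otherwise. It is Polish and $A$-effective quasi-Polish, and its computable points are dense.

\begin{corollary}\label{cor_sharp}
Each of the following classes contains a Polish space that is not homeomorphic to any effective quasi-Polish space:
\begin{itemize}
\item the $\Pi^0_2$-subsets of $\Po$,
\item the $\Sigma^1_1$-subsets of $\Po$ in which the computable points are dense,
\item the $\Pi^1_1$-subsets of $\Po$ in which the computable points are dense.
\end{itemize}
\end{corollary}
\begin{proof}
The canonical embedding identifies $\N\times\R^3\times\Baire$ with a $\Pi^0_2$-subset of $\Po$. Apply Proposition \ref{prop_sharp} to the effectively closed set given by $P_n=[\Lambda_n]$, to $X_{\N\setminus\KO}$ and to $X_\KO$ respectively.
\qed
\end{proof}

\begin{corollary}\label{cor_hyp}
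Let $A,B\subseteq\N$. Every $A$-effective quasi-Polish space is homeomorphic to a $B$-effective quasi-Polish space if and only if $A\leq_hB$.
\end{corollary}
\begin{proof}
If $A\leq_hB$, apply Proposition \ref{prop_main} and Theorem \ref{thm_known} relative to $B$. For the converse, apply Proposition \ref{prop_sharp} to $X_A$.
\qed
\end{proof}

\section{Discussion and open questions}

By Corollary \ref{cor_hyp}, the set of oracles relative to which a given space has an effective quasi-Polish copy is closed under hyperarithmetical equivalence. This is in sharp contrast with metric presentations, where a single jump already yields new homeomorphism types \cite{htmn,hks}. It would be interesting to know which sets of hyperdegrees arise in this way. The spaces $X_A$ show that all upper cones do.

Theorems \ref{thm_O} and \ref{thm_haus} determine the least hyperdegree of an oracle that provides complete quasi-metrics for all effective quasi-Polish spaces. They do not determine which Turing degrees suffice. Also, the proof of Theorem \ref{thm_haus} rests on a failure of semiregularity, whereas regularity gives a hyperarithmetical complete metric. We leave open whether every semiregular Hausdorff effective quasi-Polish space admits a hyperarithmetical complete quasi-metric.

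\end{document}
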